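\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\UU}{\mathfrak{U}_\kappa}
\newcommand{\RK}{\leq_{\mathrm{RK}}}
\newcommand{\uhr}{\restriction}

\begin{document}

\title{Iterated Ultrapowers as Factors of Ultrapower Embeddings and the Directedness of the Rudin--Keisler Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Starting from $o(\kappa)=\kappa^{++}$, we force that every iterated ultrapower of length at most $2^\kappa$, taken with measures on $\kappa$ and its images, is a factor of the ultrapower embedding of a single $\kappa$-complete ultrafilter on $\kappa$. In particular, the Rudin--Keisler order on these ultrafilters is $(2^\kappa)^+$-directed, a classical consequence of $\kappa$-compactness. By analyzing restrictions of ultrapower embeddings to the core model, we show that $o(\kappa)=\kappa^{++}$ is the exact consistency strength of both statements.
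\end{abstract}

\section*{Introduction}

Suppose that $W$ is a $\kappa$-complete ultrafilter on $\kappa$ in a generic extension $V[G]$. The embedding $j_W\uhr V$ is often an iterated ultrapower of $V$. By Schindler \cite{Sch}, this holds for every forcing if $V$ is the core model and there is no inner model with a Woodin cardinal. Gitik and Kaplan \cite{GK1} proved it for normal $W$, after a nonstationary support iteration of Prikry forcings over any model of GCH, and Kaplan \cite{Kap} treated the full support. In those extensions the iterations that occur have a very special form. We consider the converse problem:
\begin{enumerate}
\item Can one extension contain measures whose embeddings absorb \emph{all} iterations?
\item Which large cardinals are needed for this?
\end{enumerate}

Let $\UU$ be the set of nonprincipal $\kappa$-complete ultrafilters on $\kappa$. An \emph{iteration based on $\kappa$} of a model $M_0$ is a linear iterated ultrapower $\langle M_\xi,i_{\xi\eta}:\xi\leq\eta\leq\theta\rangle$, with direct limits at limit stages, in which $M_{\xi+1}=\Ult(M_\xi,D_\xi)$ for some $D_\xi\in i_{0\xi}(\UU^{M_0})$. The sequence $\langle D_\xi:\xi<\theta\rangle$ need not belong to $M_0$. The iteration is a \emph{factor} of $j\colon M_0\to M$ if $j=k\circ i_{0\theta}$ for some elementary $k\colon M_\theta\to M$.

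The difficulty is that ultrapowers are closed under $\kappa$-sequences, while iterates are usually not closed under $\omega$-sequences. In $L[U]$, already the $\omega$-th iterate is not a factor of any ultrapower embedding. Gitik \cite{Gi89} realized iterations based on $\kappa$ by generic embeddings of a precipitous ideal. For measures, Gitik and Kaplan \cite{GK2} showed that after an Easton support iteration many embeddings with \emph{$\kappa$-closed} target are factors of some $j_W\uhr V$.

Question 1 contains a problem about the Rudin--Keisler order. Say that $\UU$ is \emph{$\lambda^+$-directed} if any $\lambda$ of its members have a common $\RK$-upper bound in $\UU$. An ultrafilter on $\kappa$ has at most $2^\kappa$ predecessors, so the highest possible degree is $(2^\kappa)^+$. Kunen, and independently Comfort and Negrepontis \cite{CN}, obtained this degree from $\kappa$-compactness, that is, from the assumption that every $\kappa$-complete filter on $\kappa$ extends to a $\kappa$-complete ultrafilter. That assumption implies an inner model with a Woodin cardinal \cite{Gi20}. Hayut and Poveda \cite{HP1,HP2} introduced the gluing property, asked for the consistency strength of each degree of directedness, and treated $\lambda^+$-directedness for $\lambda\leq\kappa$. To our knowledge, the highest degree had not been obtained from anything weaker than $\kappa$-compactness. Our main result determines its strength and answers both questions.

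\begin{thm}\label{main}
The following are equiconsistent over ZFC:
\begin{enumerate}
\item There is a cardinal $\kappa$ with $o(\kappa)=\kappa^{++}$.
\item There is a measurable $\kappa$ such that every iteration of the universe based on $\kappa$, of length at most $2^\kappa$, is a factor of $j_W$ for some $W\in\UU$.
\item There is a measurable $\kappa$ such that $\UU$ is $(2^\kappa)^+$-directed.
\end{enumerate}
\end{thm}

Clause (2) implies clause (3) outright. Given $\langle W_\xi:\xi<2^\kappa\rangle$, iterate with $D_\xi=i_{0\xi}(W_\xi)$. Every $W_\xi$ is derived from this iteration, and hence from any $j_W$ of which it is a factor. The other implications come from the next two theorems.

\begin{thm}\label{upper}
Assume that $2^\kappa=\kappa^+$ and that every element of $H(\kappa^{++})$ belongs to the ultrapower by some normal measure on $\kappa$. There is a $\kappa$-c.c.\ forcing $P$ of size $\kappa$ such that, in every $P$-generic extension $V[G]$, the cardinal $\kappa$ is measurable and:
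\begin{enumerate}
\item[(a)] Every iteration of $V[G]$ based on $\kappa$, of length at most $\kappa^+$, is a factor of $j_W$ for some $W\in\UU$.
\item[(b)] Every iteration of $V$ based on $\kappa$, by normal measures and of length at most $\kappa^+$, is a factor of $j_W\uhr V$ for some $W\in\UU$.
\end{enumerate}
\end{thm}

\begin{thm}\label{lower}
Assume that there is no inner model with a cardinal $\alpha$ such that $o(\alpha)=\alpha^{++}$, and let $K$ be the core model. If $\kappa$ is measurable, $\lambda\geq\omega_1$ is a cardinal and $\UU$ is $\lambda^+$-directed, then $o^K(\kappa)\geq\lambda^+$.
\end{thm}

For $\lambda<\kappa$, Theorem \ref{lower} agrees with \cite{HP2}. For $\lambda=\kappa$ it conflicts with one clause stated there; see Remark \ref{conflict}.

The idea behind Theorem \ref{upper} is to force something stronger than Rudin--Keisler bounds for short sequences. We arrange that every short chain of \emph{internal} ultrapowers has an upper bound which is internal to each of its models. Bounds of this kind can be used again, so we can build chains of length $\kappa^+$. The direct limit of such a chain is $\kappa$-closed, and its generators can then be coded into one ultrafilter.

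Section 1 defines the forcing. Section 2 constructs ultrafilters in the extension. Section 3 proves Theorem \ref{upper}, and Section 4 proves Theorem \ref{lower} and completes the proof of Theorem \ref{main}.

Stronger conditions are smaller. A \emph{seed} for an ultrafilter $Z$ in an embedding $j$ is an object $s$ with $Z=\{X:s\in j(X)\}$. In Sections 1--3, the ground model satisfies the hypotheses of Theorem \ref{upper}.

\section{The Forcing}

We begin with the forcing used at one stage. It is an abstract version of Gitik's forcing from \cite{Gi86}. Only the inaccessibility of $\kappa$ is needed to define it.

Let $\lambda<\kappa$ be a limit ordinal. For $\beta<\lambda$, let $T_\beta$ be the set of functions $x\colon\beta+1\to\kappa$ with $x(0)=0$. We call these the \emph{nodes of level $\beta$} and write $\lev(x)=\beta$. Denote by $r$ the only node of level $0$.

\begin{defn}
Let $E$ assign to each node $x$ and each $\gamma\in(\lev(x),\lambda)$ a $\kappa$-complete, possibly principal, ultrafilter $E_\gamma(x)$ on $T_\gamma$ which concentrates on extensions of $x$.
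\begin{enumerate}
\item A node $x$ is \emph{coherent} if, whenever $\lev(x)<\gamma<\delta<\lambda$ and $Y\subseteq T_\delta$,
\[Y\in E_\delta(x)\iff\{y\in T_\gamma:Y\in E_\delta(y)\}\in E_\gamma(x).\]
\item A set $Z$ of nodes is \emph{large at $x$} if $Z\cap T_\gamma\in E_\gamma(x)$ for all $\gamma\in(\lev(x),\lambda)$.
\item $E$ is a \emph{system on $\kappa$ of length $\lambda$} if $r$ is coherent and the set of coherent nodes is large at $r$.
\end{enumerate}
We write $E_\gamma$ for $E_\gamma(r)$, and $E_0$ for the ultrafilter on $\{r\}$.
\end{defn}

\begin{defn}
Let $E$ be a system. A condition in $Q(E)$ is a pair $(x,A)$ such that:
\begin{enumerate}
\item $A$ is a set of coherent nodes extending $x$, and $x\in A$.
\item $A$ is closed under restrictions to levels $\geq\lev(x)$.
\item $A$ is large at each of its members.
\end{enumerate}
We call $x$ the \emph{stem}. Set $(y,B)\leq(x,A)$ if $B\subseteq A$, and $(y,B)\leq^*(x,A)$ if in addition $y=x$.
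\end{defn}

If $(x,A)$ is a condition and $y\in A$, then $(y,\{z\in A:y\subseteq z\})$ extends it. So the union of the stems in a generic filter is a function from $\lambda$ to $\kappa$, which we call the \emph{generic thread}. Fewer than $\kappa$ conditions with a common stem have a common direct extension, obtained by intersecting.

\begin{lemma}\label{prune}
Let $x$ be coherent, and let $Z$ be a set of coherent nodes which is large at $x$. Then there is a condition $(x,A)$ with $A\subseteq Z\cup\{x\}$.
\end{lemma}

\begin{proof}
Let $Z_0$ consist of the proper extensions of $x$ in $Z$. Let $Z_{n+1}$ be the set of $y\in Z_n$ such that $Z_n$ is large at $y$, and $y\uhr(\beta+1)\in Z_n$ whenever $\lev(x)<\beta<\lev(y)$.

We check by induction that $Z_n$ is large at $x$. Fix $\gamma>\lev(x)$. For $\lev(x)<\beta<\gamma$, the set $\{y\in T_\gamma:y\uhr(\beta+1)\in Z_n\}$ belongs to $E_\gamma(z)$ for every $z\in Z_n\cap T_\beta$. By coherence it belongs to $E_\gamma(x)$. For $\delta>\gamma$, coherence gives $\{y\in T_\gamma:Z_n\cap T_\delta\in E_\delta(y)\}\in E_\gamma(x)$. There are fewer than $\kappa$ such requirements, so $Z_{n+1}\cap T_\gamma\in E_\gamma(x)$.

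By countable completeness, $A=\{x\}\cup\bigcap_n Z_n$ is as required.
\end{proof}

In particular $r$ is a stem, and so is $E_\beta$-almost every node of level $\beta$. Given a statement $\sigma$ of the forcing language, call a node \emph{$\sigma$-good} if it is the stem of a condition which forces $\sigma$.

\begin{lemma}\label{amalg}
Let $x$ be a stem and $\gamma>\lev(x)$. If the set $S$ of $\sigma$-good nodes of level $\gamma$ belongs to $E_\gamma(x)$, then $x$ is $\sigma$-good.
\end{lemma}

\begin{proof}
For $z\in S$ choose $(z,B_z)\Vdash\sigma$. Let $Z$ consist of the coherent nodes of level less than $\gamma$, together with $\bigcup_{z\in S}B_z$. This set is large at $x$: below $\gamma$ because $x$ is a stem, at $\gamma$ by assumption, and above $\gamma$ by the coherence of $x$. Take $(x,A)$ from Lemma \ref{prune}.

Suppose that $(w,C)\leq(x,A)$ and $\lev(w)\geq\gamma$. Then $z=w\uhr(\gamma+1)$ lies in $A\cap T_\gamma\subseteq S$. Every member of $C$ extends $z$ and lies in $Z$, so it lies in $B_z$. Thus $(w,C)\leq(z,B_z)$. Such conditions are dense below $(x,A)$, and so $(x,A)\Vdash\sigma$.
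\end{proof}

\begin{corollary}\label{prikry}
$Q(E)$ has the Prikry property.
\end{corollary}

\begin{proof}
Let $(x,A)$ and $\sigma$ be given. If $x$ is $\sigma$-good, intersect $A$ with a witness. Otherwise, by Lemma \ref{amalg}, the members of $A$ which are not $\sigma$-good form a set which is large at $x$. Lemma \ref{prune} gives $(x,B)\leq^*(x,A)$ such that no member of $B$ is $\sigma$-good. No extension of $(x,B)$ forces $\sigma$, so $(x,B)\Vdash\neg\sigma$.
\end{proof}

We now define $P=P_\kappa$. It is an Easton support iteration $\langle P_\alpha,\dot Q_\alpha:\alpha<\kappa\rangle$ of Prikry-type forcings, in the sense of \cite{Gi86} and \cite[Section 6.3]{Gi10}. Thus supports are bounded below every inaccessible. An extension of $p$ may be non-direct at finitely many coordinates of the support of $p$, and a direct extension of $p$ is direct at all of them. Both kinds of extension may enlarge the support.

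The forcing $Q_\alpha$ is trivial unless $\alpha$ is Mahlo. For Mahlo $\alpha$ it is the lottery sum \cite{Ham}, computed in $V^{P_\alpha}$, of:
\begin{enumerate}
\item the forcings $Q(E)$, for all systems $E$ on $\alpha$;
\item one atom for each ordinal $\theta<\alpha$.
\end{enumerate}
Every condition counts as a direct extension of the top element. So $Q_\alpha$ is of Prikry type, its direct extension order is $\alpha$-closed, and its size is below the next inaccessible. We use the following standard facts about such iterations (see \cite{Gi86,Gi10} and \cite[Section 2]{GK2}):
\begin{enumerate}
\item[(P1)] If $\alpha\leq\kappa$ is Mahlo, then $P_\alpha$ is $\alpha$-c.c., has size $\alpha$, and preserves the inaccessibility of $\alpha$.
\item[(P2)] For $\beta<\kappa$, the quotient $P/P_{\beta+1}$ is forced to have the Prikry property, and its direct extension order is forced to be closed under decreasing sequences of length at most $\beta$.
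\end{enumerate}

\section{Ultrafilters in the Generic Extension}

Fix a $V$-generic $G\subseteq P$. By (P1), $\kappa^+$ is preserved and $2^\kappa=\kappa^+$ in $V[G]$.

Let $U\in V$ be a normal measure on $\kappa$, with ultrapower $j\colon V\to M$. The model $M[G]$ is closed under $\kappa$-sequences in $V[G]$. The forcing $j(P)$ factors as $P*\dot Q_\kappa*\dot R$, and $j(p)=p$ for every $p\in P$.

For $X\subseteq\kappa$ in $V[G]$, choose a name $\dot X$ for $X$. Let $\varphi_X$ be the statement ``$\kappa\in j(\dot X)$'' of the forcing $Q_\kappa*\dot R$ over $M[G]$. If two names have the same value, then some $p\in G$ forces them to be equal, and $j(p)=p$. So, up to forced equivalence, $\varphi_X$ depends only on $X$. For the same reason the following are forced:
\begin{gather*}
\varphi_X\ \text{ for } X\in U,\qquad\qquad \varphi_{\kappa\setminus X}\leftrightarrow\neg\varphi_X,\\
\varphi_{\bigcap_{\eta<\delta}X_\eta}\leftrightarrow\forall\eta<\delta\ \varphi_{X_\eta}\qquad(\delta<\kappa).
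\end{gather*}

The first lemma isolates the freedom which Easton support provides. It goes back to Kunen and Paris \cite{KP}. The use of far away coordinates to represent prescribed ordinals is taken from \cite{GK2}.

\begin{lemma}\label{free}
Let $U\in V$ be a normal measure on $\kappa$. In $V[G]$ there are a nonempty partial order $\mathbb T$, proper $\kappa$-complete filters $F_q\supseteq U$ on $\kappa$ for $q\in\mathbb T$, and functions $g_i\colon\kappa\to\kappa$ for $i<\kappa^+$, such that:
\begin{enumerate}
\item $\mathbb T$ is closed under decreasing sequences of length at most $\kappa$, and $q'\leq q$ implies $F_{q'}\supseteq F_q$.
\item For all $q\in\mathbb T$ and $X\subseteq\kappa$, there is $q'\leq q$ such that $F_{q'}$ contains $X$ or $\kappa\setminus X$.
\item For every $q\in\mathbb T$ there is $i_0<\kappa^+$ such that, for all $i\geq i_0$ and $\theta<\kappa$, some $q'\leq q$ satisfies $g_i^{-1}\{\theta\}\in F_{q'}$.
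\end{enumerate}
\end{lemma}

\begin{proof}
Choose the atom $0$ at stage $\kappa$ of $j(P)$, so that $R\in M[G]$. Let $\mathbb T=(R,\leq^*)$ and $F_q=\{X:q\Vdash\varphi_X\}$. Clauses (1) and (2) follow from (P2) in $M$ and the closure of $M[G]$.

The ordinal $j(\kappa)$ has cofinality $\kappa^+$ in $V$. Fix an increasing sequence $\langle\alpha_i:i<\kappa^+\rangle$ of Mahlo cardinals of $M$ above $\kappa$, cofinal in $j(\kappa)$. Write $\alpha_i=j(c_i)(\kappa)$ with $c_i\in V$. Let $g_i(\xi)$ be the atom chosen by $G$ at stage $c_i(\xi)$, or $0$ if no atom is chosen there.

The support of $q\in R$ is bounded in $j(\kappa)$. If $\alpha_i$ lies above it, then adding the atom $\theta$ at the coordinate $\alpha_i$ is a direct extension of $q$. This extension forces $j(\dot g_i)(\kappa)=\theta$, which proves (3).
\end{proof}

\begin{corollary}\label{extend}
Every normal measure $U\in V$ on $\kappa$ extends to a member of $\UU$ in $V[G]$.
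\end{corollary}

\begin{proof}
Build a decreasing $\kappa^+$-sequence in $\mathbb T$ which decides all subsets of $\kappa$, and take the union of the corresponding filters.
\end{proof}

The next lemma uses a nontrivial forcing at stage $\kappa$, as in \cite{HP1}. The additional point is that we obtain an ultrafilter for \emph{every} stem, and that these ultrafilters sum correctly.

\begin{lemma}\label{glue}
Let $E\in V[G]$ be a system on $\kappa$ of length $\lambda$. In $V[G]$ there are a function $t\colon\kappa\to{}^\lambda\kappa$ and $\kappa$-complete ultrafilters $W_x$ on $\kappa$, one for each stem $x$ of $Q(E)$, such that:
\begin{enumerate}
\item $\{\alpha:x\subseteq t(\alpha)\}\in W_x$.
\item For all $\beta<\lambda$ and $X\subseteq\kappa$,
\[X\in W_r\iff\{x\in T_\beta:X\in W_x\}\in E_\beta.\]
\end{enumerate}
\end{lemma}

\begin{proof}
The system $E$ has a $P$-name in $H(\kappa^{++})^V$. Choose a normal measure $U\in V$ whose ultrapower $M$ contains this name. Then $E\in M[G]$. Since $M[G]$ and $V[G]$ have the same subsets of $V_\kappa^{V[G]}$, it is a system in $M[G]$ too, and $Q(E)$ is one of the summands of $Q_\kappa$. We work below this summand.

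In $V[G]$, enumerate $\mathcal P(\kappa)$ as $\langle X_\xi:\xi<\kappa^+\rangle$. Construct $Q(E)$-names $\dot q_\xi\in M[G]$ for conditions in $R$, forced to be $\leq^*$-decreasing, such that $\dot q_\xi$ is forced to decide $\varphi_{X_\xi}$. This is possible by (P2), because every proper initial segment of the sequence belongs to $M[G]$.

For $X=X_\xi$, let $\psi_X$ be the statement ``$\dot q_\xi\Vdash\varphi_X$'' of the forcing $Q(E)$ over $M[G]$. Replacing $\dot q_\xi$ by any later $\dot q_{\xi'}$ gives an equivalent statement. Consequently $Q(E)$ forces that $X\mapsto\psi_X$ respects complements, and also any given intersection of fewer than $\kappa$ sets. Define
\[W_x=\{X\subseteq\kappa: x\text{ is }\psi_X\text{-good}\}.\]
By Corollary \ref{prikry}, and since fewer than $\kappa$ conditions with stem $x$ have a common direct extension, $W_x$ is a $\kappa$-complete ultrafilter.

Let $t(\alpha)$ be the generic thread added at stage $\alpha$, if a system of length $\lambda$ was chosen there. Otherwise let $t(\alpha)$ be constantly $0$. It is forced that $j(\dot t)(\kappa)$ is the generic thread of $Q(E)$. Since $j(\check x)=\check x$, a condition with stem $x$ forces $\psi_X$ for $X=\{\alpha:x\subseteq t(\alpha)\}$. This proves (1).

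Clause (2) is trivial for $\beta=0$. For $\beta>0$, the implication from right to left is Lemma \ref{amalg}, applied in $M[G]$ to $\psi_X$. The converse follows because both sides define ultrafilters.
\end{proof}

\section{The Factors of $j_W$}

In this section we work in $V[G]$.

\begin{defn}
A \emph{chain} of length $\lambda$ is a commuting system of elementary embeddings $\langle N_\beta,k_{\beta\gamma}:\beta\leq\gamma<\lambda\rangle$ with the following properties. The model $N_0$ is the universe. Writing $\kappa_\beta=k_{0\beta}(\kappa)$, each $k_{\beta\gamma}\colon N_\beta\to N_\gamma$ is the ultrapower embedding of $N_\beta$ by an ultrafilter which \emph{belongs to $N_\beta$} and is there a $\kappa_\beta$-complete, possibly principal, ultrafilter on $\kappa_\beta$.
\end{defn}

We call such embeddings \emph{internal}. A chain is not required to be continuous at limits. Each $N_\beta$ is closed under $\kappa$-sequences, $N_\gamma\subseteq N_\beta$ for $\beta\leq\gamma$, and $k_{\beta\gamma}$ is the identity below $\kappa_\beta$. A composition of two internal embeddings is internal, being the ultrapower by a sum of ultrafilters. A chain is coded by the matrix of its ultrafilters, so statements about chains are first order.

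For each $\beta$ we fix $a_\beta<\kappa_\beta$ such that
\[N_\beta=\{k_{0\beta}(f)(a_\beta):f\in N_0\},\]
with $a_0=0$. Note that $k_{\beta\gamma}(a_\beta)=a_\beta$.

\begin{lemma}\label{short}
Every chain of limit length $\lambda<\kappa$ extends to a chain of length $\lambda+1$.
\end{lemma}

\begin{proof}
We first turn the chain into a system. Let $s_\gamma=\langle a_\beta:\beta\leq\gamma\rangle$. Then $s_\gamma\in k_{0\gamma}(T_\gamma)$, and $k_{\beta\gamma}(s_\beta)=s_\beta\subseteq s_\gamma$. Let $E_\gamma$ be the ultrafilter on $T_\gamma$ derived from $k_{0\gamma}$ and $s_\gamma$. We identify $N_\gamma$ with the ultrapower by $E_\gamma$, so that $[f]_{E_\gamma}=k_{0\gamma}(f)(s_\gamma)$.

For $\beta<\gamma$, set
\[D_{\beta\gamma}=\{Y\in N_\beta:Y\subseteq k_{0\beta}(T_\gamma)\text{ and }s_\gamma\in k_{\beta\gamma}(Y)\}.\]
Since $k_{\beta\gamma}$ is internal, $D_{\beta\gamma}\in N_\beta$. It is there a $\kappa_\beta$-complete ultrafilter concentrating on extensions of $s_\beta$. Choose a function $e_{\beta\gamma}$ on $T_\beta$ which represents $D_{\beta\gamma}$, such that each $e_{\beta\gamma}(x)$ is a $\kappa$-complete ultrafilter on $T_\gamma$ concentrating on extensions of $x$. Put $E_\gamma(x)=e_{\beta\gamma}(x)$. For $\beta=0$ this gives $E_\gamma(r)=E_\gamma$.

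If $\beta<\gamma<\delta$ and $Y\in N_\beta$ is a subset of $k_{0\beta}(T_\delta)$, then
\begin{align*}
Y\in D_{\beta\delta}
&\iff k_{\beta\gamma}(Y)\in D_{\gamma\delta}=k_{0\gamma}(e_{\gamma\delta})(s_\gamma)\\
&\iff\{y:Y\in k_{0\beta}(e_{\gamma\delta})(y)\}\in D_{\beta\gamma}.
\end{align*}
By \L o\'s's theorem, $E_\beta$-almost every $x$ satisfies the coherence identity for the pair $(\gamma,\delta)$. There are fewer than $\kappa$ pairs, so $E_\beta$-almost every $x$ is coherent. For $\beta=0$ this says that $r$ is coherent. Hence $E$ is a system.

Take $t$ and the ultrafilters $W_x$ from Lemma \ref{glue}. Let $W=W_r$ and $p_\beta(\alpha)=t(\alpha)\uhr(\beta+1)$. By that lemma, $p_\beta$ projects $W$ onto $E_\beta$. Let $N_\lambda$ be the ultrapower by $W$, and define
\[k_{\beta\lambda}([f]_{E_\beta})=[f\circ p_\beta]_W.\]
These maps are elementary. They commute with the given ones, because $k_{\beta\gamma}([f]_{E_\beta})=[y\mapsto f(y\uhr(\beta+1))]_{E_\gamma}$.

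It remains to see that $k_{\beta\lambda}$ is internal. Let $W^*=[x\mapsto W_x]_{E_\beta}\in N_\beta$. A function in $N_\beta$ with domain $\kappa_\beta$ has the form $[x\mapsto f_x]_{E_\beta}$, where each $f_x$ has domain $\kappa$. Send its class modulo $W^*$ to
\[[\alpha\mapsto f_{p_\beta(\alpha)}(\alpha)]_W.\]
The ultrafilter $W_x$ concentrates on $p_\beta^{-1}\{x\}$, and $W$ is the $E_\beta$-limit of the $W_x$. So this map is well defined and preserves equality and membership in both directions. It is onto, since $f_x$ may be taken independent of $x$. Thus it identifies $\Ult(N_\beta,W^*)$ with $N_\lambda$, and the ultrapower embedding with $k_{\beta\lambda}$.
\end{proof}

\begin{lemma}\label{middle}
Every chain of limit length $\gamma<\kappa^+$ with $\kappa_1>\kappa$ extends to a chain of length $\gamma+1$.
\end{lemma}

\begin{proof}
Let $\lambda=\mathrm{cf}(\gamma)\leq\kappa$. Fix an increasing cofinal sequence $\langle\gamma_\nu:\nu<\lambda\rangle$ in $\gamma$ with $\gamma_0=1$. The ultrafilters which induce the maps $k_{\gamma_\nu\gamma_{\nu'}}$ belong to $N_1$. By closure under $\kappa$-sequences, so does their matrix. Thus $N_1$ sees the models $N_{\gamma_\nu}$ as a chain at $\kappa_1$, of length $\lambda<\kappa_1$.

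By elementarity, Lemma \ref{short} holds in $N_1$ at $\kappa_1$. It provides a model $N_\gamma$ and commuting internal embeddings $k_{\gamma_\nu\gamma}$. For $\beta<\gamma$, let $k_{\beta\gamma}=k_{\gamma_\nu\gamma}\circ k_{\beta\gamma_\nu}$, where $\gamma_\nu\geq\beta$. This does not depend on $\nu$, and it is internal.
\end{proof}

\begin{lemma}\label{long}
Let $j_\infty\colon V[G]\to N_\infty$ be the direct limit of a chain of length $\kappa^+$ with $\kappa_1>\kappa$. Then there are $W\in\UU$ and an elementary $k$ with $j_W=k\circ j_\infty$.
\end{lemma}

\begin{proof}
Any $\kappa$ elements of $N_\infty$ come from a single $N_\gamma$. Hence $N_\infty$ is well-founded and closed under $\kappa$-sequences. Each $k_{0\gamma}$ is continuous at $\kappa^+$, so $j_\infty$ is continuous at $\kappa^+$. Every element of $N_\infty$ has the form $j_\infty(f)(a_\gamma)$, and $a_\gamma<j_\infty(\kappa)$.

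Take $\mathbb T$, $\langle F_q\rangle$ and $\langle g_i\rangle$ from Lemma \ref{free}. Write $\mathbb T^*$ and $\langle F^*_q\rangle$ for the images of the first two under $j_\infty$. Enumerate $\mathcal P(\kappa)$ as $\langle X_\gamma:\gamma<\kappa^+\rangle$. We construct a decreasing sequence $\langle q_\gamma:\gamma<\kappa^+\rangle$ in $\mathbb T^*$ and functions $h_\gamma\colon\kappa\to\kappa$ in $V[G]$ such that:
\begin{enumerate}
\item $F^*_{q_\gamma}$ contains $j_\infty(X_\gamma)$ or its complement.
\item $j_\infty(h_\gamma)^{-1}\{a_\gamma\}\in F^*_{q_\gamma}$.
\end{enumerate}
At stage $\gamma$, the earlier conditions form a sequence in $N_\infty$, so they have a lower bound. Extend it to a condition $q$ satisfying (1). Clause (3) of Lemma \ref{free}, applied in $N_\infty$, gives a threshold below $j_\infty(\kappa^+)$ for $q$. By continuity, some $j_\infty(i)$ lies above this threshold. Put $h_\gamma=g_i$ and extend $q$ to satisfy (2).

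Now let
\[W=\{X\subseteq\kappa:j_\infty(X)\in F^*_{q_\gamma}\text{ for some }\gamma<\kappa^+\}.\]
This is a $\kappa$-complete ultrafilter. By (2), for all $\gamma_1,\dots,\gamma_n$ and $Y\subseteq\kappa^n$,
\[(a_{\gamma_1},\dots,a_{\gamma_n})\in j_\infty(Y)\iff\{\xi:(h_{\gamma_1}(\xi),\dots,h_{\gamma_n}(\xi))\in Y\}\in W.\]
Therefore $k(j_\infty(f)(a_\gamma))=[f\circ h_\gamma]_W$ defines an elementary embedding with $j_W=k\circ j_\infty$. Since $j_\infty$ moves $\kappa$, the ultrafilter $W$ is nonprincipal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
The cardinal $\kappa$ is measurable by Corollary \ref{extend}. Let $\langle M_\xi,i_{\xi\eta}\rangle$ be an iteration as in (a) or (b), with ultrafilters $D_\xi$. So $M_0$ is $V[G]$ or $V$. By continuing the iteration if necessary, assume that its length is $\kappa^+$.

We construct a chain of length $\kappa^+$, together with elementary embeddings $\sigma_\xi\colon M_\xi\to k_{0\xi}(M_0)$ such that
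\[\sigma_0=\mathrm{id}\qquad\text{and}\qquad\sigma_\eta\circ i_{\xi\eta}=k_{\xi\eta}\circ\sigma_\xi.\]

Suppose that $N_\xi$ and $\sigma_\xi$ are given. There is $D^*\in k_{0\xi}(\UU)$ which contains $\sigma_\xi(D_\xi)$. In case (a), take $\sigma_\xi(D_\xi)$ itself. In case (b), apply Corollary \ref{extend} in $N_\xi$. Let $N_{\xi+1}=\Ult(N_\xi,D^*)$ and
\[\sigma_{\xi+1}([f]_{D_\xi})=[\sigma_\xi(f)]_{D^*}.\]
This map is elementary into $k_{0,\xi+1}(M_0)$ by \L o\'s's theorem. The first step ensures that $\kappa_1>\kappa$.

At a limit $\eta<\kappa^+$, extend the chain by Lemma \ref{middle}. Since $M_\eta$ is a direct limit, the equations $\sigma_\eta(i_{\xi\eta}(y))=k_{\xi\eta}(\sigma_\xi(y))$ define an elementary embedding $\sigma_\eta$.

In the same way we obtain $\sigma\colon M_{\kappa^+}\to j_\infty(M_0)$ with $\sigma\circ i_{0\kappa^+}=j_\infty\uhr M_0$. If $W$ and $k$ are given by Lemma \ref{long}, then $j_W\uhr M_0=(k\circ\sigma)\circ i_{0\kappa^+}$.
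\end{proof}

\begin{remark}
One more forcing replaces $W$ in clause (b) by a normal measure. Let $f$ be a fast function on $\kappa$, generic over $V[G]$. Since $2^\kappa=\kappa^+$, each $j_W$ lifts to $V[G][f]$ with $j_W(f)(\kappa)=[\mathrm{id}]_W$ \cite[Section 1]{Ham}. The lift is generated by the seed $\kappa$. So it is the ultrapower embedding of a normal measure, and its restriction to $V$ is unchanged.
\end{remark}

\section{The Structure of $j_W\uhr K$ and the Lower Bound}

Assume that there is no inner model with a cardinal $\alpha$ such that $o(\alpha)=\alpha^{++}$. Let $K$ be the core model. Write $\mathcal U(\alpha,\zeta)$, for $\zeta<o^K(\alpha)$, for its coherent sequence of normal measures. We use two theorems of Mitchell \cite{Mi84,Mi10}:
\begin{enumerate}
\item[(K1)] If $j\colon V\to M$ is an ultrapower embedding, then $j\uhr K\colon K\to K^M$ is a linear iterated ultrapower by measures on the sequence, with strictly increasing critical points.
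\item[(K2)] If $D$ is a $K$-normal $K$-ultrafilter and $\Ult(K,D)$ is well-founded, then $D\in K$.
\end{enumerate}
Recovering a measure from indiscernibles and then appealing to (K2) is a standard method of Mitchell's. Our task is to find an ultrapower with enough indiscernibles below one point. Rudin--Keisler projections need not commute, and we compensate by choosing seeds of minimal rank.

\begin{defn}
An ordinal $\rho<o^K(\kappa)$ is \emph{reached} if there are $W\in\UU$ and a function $e$ on $\kappa$ such that:
\begin{enumerate}
\item Each $e(\xi)$ belongs to $K$ and is there a countably complete, possibly principal, ultrafilter on an ordinal $\delta(\xi)<\kappa$.
\item For all $X\in\mathcal P(\kappa)\cap K$,
\[X\in\mathcal U(\kappa,\rho)\iff\{\xi:X\cap\delta(\xi)\in e(\xi)\}\in W.\]
\end{enumerate}
\end{defn}

If $W$ witnesses that $\rho$ is reached, then so does every ultrafilter Rudin--Keisler above $W$, by composing $e$ with the projection.

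\begin{proof}[Proof of Theorem \ref{lower}]
We show by induction that every $\rho^*<\lambda^+$ is less than $o^K(\kappa)$ and is reached. Assume this for all $\rho<\rho^*$. By directedness, a single $D\in\UU$ works for all $\rho<\rho^*$, with functions $e^\rho$ and $\delta^\rho$. If $\rho^*=0$, let $D$ be arbitrary.

\begin{claim}\label{seeds}
There are $W\in\UU$, with ultrapower $j\colon V\to M$, an ordinal $\mu<j(\kappa)$, and ordinals $\xi_\nu<j(\kappa)$ for $\nu<\omega_1$, such that $\mu$ has cofinality $\omega_1$ and, for every $a\in\mu^n$ and all sufficiently large $\nu$:
\begin{enumerate}
\item If $Y\colon\kappa^n\to D$, then $\xi_\nu\in j(Y)(a)$.
\item If $f\colon\kappa^n\times\kappa\to\kappa$, then $j(f)(a,\xi_\nu)<\mu$.
\end{enumerate}
\end{claim}

\begin{proof}
We define $\kappa$-complete ultrafilters $Z_\nu$ on $V_\kappa$ by recursion on $\nu<\omega_1$. Choose $Z'_\nu$ above all $Z_\beta$ for $\beta<\nu$, with projections $\pi_{\nu\beta}$. By replacing $s$ with $(s,\langle\pi_{\nu\beta}(s):\beta<\nu\rangle)$, arrange that
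\[\rank(\pi_{\nu\beta}(s))<\rank(s)\]
for almost all $s$. Let $Z_\nu$ be the Fubini product $Z'_\nu\times D\times D$.

Since $\lambda\geq\omega_1$, some $W\in\UU$ lies above every $Z_\nu$. Let $j=j_W$. For each $\nu$ choose a seed $(s_\nu,\xi_\nu,\eta_\nu)$ for $Z_\nu$ in $j$ whose rank $p_\nu$ is as small as possible. For $\beta<\nu$, the object $j(\pi_{\nu\beta})(s_\nu)$ is a seed for $Z_\beta$. Therefore
\[p_\beta<\rank(s_\nu)<p_\nu.\]
Let $\mu=\sup_\nu p_\nu$. It has cofinality $\omega_1$. It is below $j(\kappa)$, because $M$ is closed under $\omega_1$-sequences.

Given $Y$ and $f$, the $\kappa$-completeness of $D$ shows that $Z_\nu$ contains the set
\[\{(s,\xi,\eta):\forall b\in\rank(s)^n\ (\xi\in Y(b)\text{ and }f(b,\xi)<\eta)\}.\]
Every $a\in\mu^n$ lies in $\rank(s_\nu)^n$ for all large $\nu$, and $\eta_\nu<\mu$. This gives (1) and (2).
\end{proof}

By (K1), write $j\uhr K=i_{0\Theta}$ for an iteration $\langle K_\theta,i_{\theta\theta'}:\theta\leq\theta'\leq\Theta\rangle$. Let $\theta$ be the first stage whose critical point is at least $\mu$, or let $\theta=\Theta$ if there is none. Then $i_{\theta\Theta}$ is the identity below $\mu$. Every element of $K_\theta$ has the form $i_{0\theta}(f)(a)$, where $f\in K$ and $a\in\mu^{<\omega}$.

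\begin{claim}
$i_{0\theta}(\kappa)=\mu$, and $\mu$ is the critical point at stage $\theta$.
\end{claim}

\begin{proof}
If $i_{0\theta}(\kappa)<\mu$, then $j(\kappa)=i_{0\theta}(\kappa)<\mu$, which is false. If $i_{0\theta}(\kappa)>\mu$, then $\mu=i_{0\theta}(f)(a)$ for some $f\colon\kappa^n\to\kappa$ and $a\in\mu^n$. So $j(f)(a)=i_{\theta\Theta}(\mu)\geq\mu$, contrary to Claim \ref{seeds}(2). Hence $i_{0\theta}(\kappa)=\mu$. As $\mu<j(\kappa)$, the map $i_{\theta\Theta}$ moves $\mu$.
\end{proof}

Let $D_\theta=\mathcal U^{K_\theta}(\mu,\zeta)$ be the measure applied at stage $\theta$. Thus $\zeta<i_{0\theta}(o^K(\kappa))$. The models $K_\theta$ and $K^M$ have the same subsets of $\mu$, and $K_{\theta+1}$ and $K^M$ have the same $V_{\mu+2}$. In particular $D_\theta\notin K^M$, whereas $\mathcal U^{K_\theta}(\mu,\zeta')\in K^M$ for every $\zeta'<\zeta$.

\begin{claim}\label{index}
$\zeta\geq i_{0\theta}(\rho^*)$.
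\end{claim}

\begin{proof}
Suppose not. Write $\zeta=i_{0\theta}(h)(a)$, where $h\colon\kappa^n\to\rho^*$ is in $K$ and $a\in\mu^n$. Define $e(b,\xi)=e^{h(b)}(\xi)$ and $\delta(b,\xi)=\delta^{h(b)}(\xi)$, and set
\[e_\nu=j(e)(a,\xi_\nu),\qquad\delta_\nu=j(\delta)(a,\xi_\nu).\]
In $K^M$, each $e_\nu$ is a countably complete ultrafilter on $\delta_\nu$. By Claim \ref{seeds}(2), $\delta_\nu<\mu$ for all large $\nu$. We show that for every $A\in\mathcal P(\mu)\cap K^M$ and all sufficiently large $\nu$,
\begin{equation}\label{recover}
A\in D_\theta\iff A\cap\delta_\nu\in e_\nu.
\end{equation}

Write $A=i_{0\theta}(X)(a')$, where $X\colon\kappa^m\to\mathcal P(\kappa)$ is in $K$ and $a'\in\mu^m$. For $b\in\kappa^n$ and $b'\in\kappa^m$, let $Y(b,b')$ be the set of $\xi<\kappa$ for which
\[X(b')\in\mathcal U(\kappa,h(b))\iff X(b')\cap\delta(b,\xi)\in e(b,\xi).\]
By the choice of $D$, we have $Y(b,b')\in D$. By Claim \ref{seeds}(1), for all large $\nu$,
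\[j(X)(a')\in j(\mathcal U)(j(\kappa),j(h)(a))\iff j(X)(a')\cap\delta_\nu\in e_\nu.\]
The map $i_{\theta\Theta}$ fixes $a$ and $a'$, so by its elementarity the left side says that $A\in D_\theta$. Also $j(X)(a')\cap\mu=A$. This proves (\ref{recover}).

The sequence $\langle e_\nu:\nu<\omega_1\rangle$ belongs to $M$, so (\ref{recover}) shows that $D_\theta\in M$. It is a $K^M$-normal $K^M$-ultrafilter.

Its ultrapower of $K^M$ is well-founded. Indeed, suppose that functions $f_l\in K^M$, for $l<\omega$, form a descending sequence modulo $D_\theta$. Since $\omega_1$ has uncountable cofinality, (\ref{recover}) gives a single $\nu$ such that the functions $f_l\uhr\delta_\nu$ form a descending sequence modulo $e_\nu$. This is impossible, because $e_\nu$ is countably complete in $K^M$, and so $\Ult(K^M,e_\nu)$ is well-founded.

By (K2), applied in $M$, we get $D_\theta\in K^M$. This is a contradiction.
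\end{proof}

It follows that $i_{0\theta}(\rho^*)\leq\zeta<i_{0\theta}(o^K(\kappa))$, so $\rho^*<o^K(\kappa)$.

If $\zeta>i_{0\theta}(\rho^*)$, let $e^*=\mathcal U^{K_\theta}(\mu,i_{0\theta}(\rho^*))$ and $\delta^*=\mu$. If $\zeta=i_{0\theta}(\rho^*)$, let $\delta^*=\mu+1$, and let $e^*$ be the principal ultrafilter of $K^M$ on $\delta^*$ generated by $\{\mu\}$. In both cases $e^*\in K^M$, and for all $X\in\mathcal P(\kappa)\cap K$,
\[X\in\mathcal U(\kappa,\rho^*)\iff j(X)\cap\delta^*\in e^*.\]
So $W$, together with a function representing $e^*$, witnesses that $\rho^*$ is reached.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We saw that (2) implies (3).

Suppose that (3) holds. Then $\UU$ is $\kappa^{++}$-directed. If there were no inner model with a cardinal $\alpha$ such that $o(\alpha)=\alpha^{++}$, Theorem \ref{lower} would give $o^K(\kappa)\geq\kappa^{++}\geq(\kappa^{++})^K$. Then $K$ itself would be such a model. So (1) holds in an inner model.

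Suppose that (1) holds. By Mitchell \cite{Mi83}, we may assume that $V=L[\mathcal U]$ satisfies GCH, where $\mathcal U$ is a coherent sequence whose last measurable is $\kappa$, and $o^{\mathcal U}(\kappa)=\kappa^{++}$. It remains to verify the second hypothesis of Theorem \ref{upper}. This is the local capturing property of Habi\v c and Honz\'ik \cite{HH}, and we recall the argument.

Regard $\mathcal U$ as the predicate $\{(\alpha,\zeta,A):A\in\mathcal U(\alpha,\zeta)\}$. Given $x\in H(\kappa^{++})$, take a large regular $\chi$ and $H\prec(L_\chi[\mathcal U],\in,\mathcal U)$ of size $\kappa^+$ which includes $\kappa^+$, $V_{\kappa+1}$ and the transitive closure of $\{x\}$. Let $\delta=H\cap\kappa^{++}$. The transitive collapse of $H$ contains $x$ and is a level of $L[\mathcal U\uhr(\kappa,\delta)]$. By coherence, $\mathcal U\uhr(\kappa,\delta)$ belongs to $\Ult(V,\mathcal U(\kappa,\delta))$, and therefore so does $x$.

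Theorem \ref{upper} now gives an extension satisfying (2), since $2^\kappa=\kappa^+$ holds there.
\end{proof}

\begin{remark}\label{conflict}
For $\lambda=\kappa$, Theorem \ref{lower} gives $o^K(\kappa)\geq\kappa^+$. This is incompatible with the clause of the Main Theorem of \cite{HP2} (January 2026 version) which places $\kappa^+$-directedness at $o(\kappa)=\kappa$. The relevant step of our induction is $\rho^*=\kappa$. There Claim \ref{index} shows that every measure on $\mu$ of index less than $\mu$ can be recovered in $M$. So the measure applied at $\mu$ has index at least $\mu$, and $o^K(\kappa)>\kappa$. None of our proofs relies on \cite{HP2}. We do not know whether $o(\kappa)=\kappa^+$ suffices for $\kappa^+$-directedness.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CN}
W. W. Comfort and S. Negrepontis.
\newblock {\em The Theory of Ultrafilters}. Springer, 1974.

\bibitem{Gi86}
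M. Gitik.
\newblock Changing cofinalities and the nonstationary ideal.
\newblock {\em Israel Journal of Mathematics}, 56, 1986.

\bibitem{Gi89}
M. Gitik.
\newblock On generic elementary embeddings.
\newblock {\em Journal of Symbolic Logic}, 54, 1989.

\bibitem{Gi10}
M. Gitik.
\newblock Prikry-type forcings.
\newblock In {\em Handbook of Set Theory}. Springer, 2010.

\bibitem{Gi20}
M. Gitik.
\newblock On $\kappa$-compact cardinals.
\newblock {\em Israel Journal of Mathematics}, 237, 2020.

\bibitem{GK1}
M. Gitik and E. Kaplan.
\newblock Non-stationary support iterations of Prikry forcings and restrictions of ultrapower embeddings to the ground model.
\newblock arXiv:2109.10618.

\bibitem{GK2}
M. Gitik and E. Kaplan.
\newblock On Easton support iteration of Prikry type forcing notions.
\newblock arXiv:2301.12421.

\bibitem{HH}
M. E. Habi\v c and R. Honz\'ik.
\newblock Capturing sets of ordinals by normal ultrapowers.
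\newblock {\em Annals of Pure and Applied Logic}, 174, 2023.

\bibitem{Ham}
J. D. Hamkins.
\newblock The lottery preparation.
\newblock {\em Annals of Pure and Applied Logic}, 101, 2000.

\bibitem{HP1}
Y. Hayut and A. Poveda.
\newblock The gluing property.
\newblock Preprint, 2022.

\bibitem{HP2}
Y. Hayut and A. Poveda.
\newblock The directedness of the Rudin--Keisler order at measurable cardinals.
\newblock arXiv:2601.10614.

\bibitem{Kap}
E. Kaplan.
\newblock The Magidor iteration and restrictions of ultrapowers to the ground model.
\newblock arXiv:2202.04980.

\bibitem{KP}
K. Kunen and J. B. Paris.
\newblock Boolean extensions and measurable cardinals.
\newblock {\em Annals of Mathematical Logic}, 2, 1971.

\bibitem{Mi83}
W. J. Mitchell.
\newblock Sets constructed from sequences of measures: revisited.
\newblock {\em Journal of Symbolic Logic}, 48, 1983.

\bibitem{Mi84}
W. J. Mitchell.
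\newblock The core model for sequences of measures. I.
\newblock {\em Mathematical Proceedings of the Cambridge Philosophical Society}, 95, 1984.

\bibitem{Mi10}
W. J. Mitchell.
\newblock The covering lemma.
\newblock In {\em Handbook of Set Theory}. Springer, 2010.

\bibitem{Sch}
R. Schindler.
\newblock Iterates of the core model.
\newblock {\em Journal of Symbolic Logic}, 71, 2006.

\end{thebibliography}

\end{document}
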